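\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, dsfont, mathrsfs, bm, fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
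\newcommand{\T}{\mathsf{T}}
\newcommand{\Tc}{\mathsf{T}^{\mathrm{c}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\1}{\mathds{1}}
\newcommand{\y}{\bm{y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\modT}{\mathsf{mod}(\Tc)}
\newcommand{\ModT}{\mathsf{Mod}(\Tc)}
\newcommand{\Zg}{\mathsf{Zg}^{\otimes}}
\newcommand{\KZg}{\mathsf{KZg}^{\otimes}}
\newcommand{\closed}{\mathsf{KZg}^{\otimes}_{\mathsf{Cl}}}
\newcommand{\hspec}{\mathsf{Spc}^{\mathsf{h}}(\Tc)}
\newcommand{\Spc}{\mathsf{Spc}(\Tc)}
\newcommand{\Spec}{\mathsf{Spec}^{\otimes}(\Tc)}
\newcommand{\WR}{\mathsf{WR}}

\title{The tensor Ziegler spectrum via prime ideals of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bird and Williamson identified the homological spectrum of a rigidly-compactly generated tensor-triangulated category with the closed points, retopologised, of the Kolmogorov quotient of its tensor Ziegler spectrum. We determine the whole quotient: it is the Hochster dual of the spectrum of prime tensor ideals of morphisms, and each of its points is represented by exactly one weak ring. It follows that the pure injective object of a homological prime is always indecomposable, so that the homological spectrum lies in the Ziegler spectrum itself. We also read off its topology from the tensor Ziegler topology and the fibres of the map to the Balmer spectrum, and show that the fibres cannot be omitted from this description.
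\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Tensor-triangular geometry attaches two spaces to a rigidly-compactly generated tensor-triangulated category $\T$ with compact objects $\Tc$. The Balmer spectrum $\Spc$ classifies the thick $\otimes$-ideals of $\Tc$~\cite{BalSpec}. The homological spectrum $\hspec$ consists of the maximal Serre $\otimes$-ideals of the category $\modT$ of finitely presented functors, and parametrises abelian substitutes for residue fields~\cite{BKS, BalNil}. Each of its points $\mc{B}$ comes with a pure injective object $E_{\mc{B}}\in\T$. In examples these objects are the residue fields of a scheme or the Morava $K$-theories~\cite{BC}. In general they are \emph{weak rings}: there is a map $\1\to E_{\mc{B}}$ which becomes a split monomorphism after tensoring with $E_{\mc{B}}$~\cite{BalSupp}. There is a surjection $\phi\colon\hspec\to\Spc$, which is now known not to be injective in general~\cite{BHR, Cou26}.

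The indecomposable pure injective objects of $\T$ are the points of a third space, the Ziegler spectrum. We write $\Zg(\T)$ for this set with the topology whose closed sets correspond to the $\otimes$-closed definable subcategories~\cite{PW}, and $\KZg(\T)$ for its Kolmogorov quotient. The main theorem of Bird--Williamson~\cite[Theorem 4.20]{BW} is a homeomorphism
\[
\Phi\colon\hspec\to\closed(\T)^{\msf{GZ}},
\]
whose target is the set of closed points of $\KZg(\T)$ with a new topology defined by the compact objects.

Their theorem leaves three matters open. It describes only the closed points of $\KZg(\T)$. It takes values in a quotient of the Ziegler spectrum, since it was not known whether $E_{\mc{B}}$ is indecomposable~\cite[Remark 4.10]{BW}. Finally, the topology on the target is imposed, rather than derived from that of $\Zg(\T)$. We address all three.

To state the main theorem, let $\Spec$ be the space of prime $\otimes$-ideals \emph{of morphisms} of $\Tc$, as considered by Kahn~\cite{Kahn}, and let $\Spec^{*}$ be its Hochster dual. Let $\WR(\T)\subseteq\Zg(\T)$ be the subspace of those points which admit the structure of a weak ring.

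\begin{thm*}[\ref{main}]
Let $\T$ be a rigidly-compactly generated tensor-triangulated category. There are homeomorphisms
\[
\Spec^{*}\xrightarrow{\ \cong\ }\WR(\T)\xrightarrow{\ \cong\ }\KZg(\T),
\]
the second of which is the restriction of the quotient map. In particular, $\KZg(\T)$ is a spectral space, and every point of $\Zg(\T)$ is topologically indistinguishable from exactly one weak ring.
\end{thm*}

Thus the $\otimes$-closed definable subcategories of $\T$, and equally the Serre $\otimes$-ideals of $\modT$, are classified by the Thomason subsets of $\Spec$. For comparison, Balmer--Kommerell--Van Rooy~\cite{BKV} study a Serre $\otimes$-ideal through the homological primes which contain it, an invariant which is not complete. Restricting to closed points gives the following lift of the Bird--Williamson theorem.

\begin{thm*}[\ref{homological}]
The homological primes of $\T$ are in bijection with the minimal primes in $\Spec$. For every homological prime $\mc{B}$ the object $E_{\mc{B}}$ is indecomposable, and $\mc{B}\mapsto E_{\mc{B}}$ is an injection of $\hspec$ into the Ziegler spectrum which lifts $\Phi$.
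\end{thm*}

We also describe the image of this injection intrinsically, and give a negative answer to the question in~\cite[Remark 4.21]{BW} of whether $\Phi$ is continuous for the dual topology (Corollary~\ref{dual}).

The model for our argument is the injective spectrum of a commutative coherent ring, whose Kolmogorov quotient is the set of prime ideals; see Garkusha--Prest~\cite{GP08} and~\cite[Chapter 14]{Prest}. Here the ring is replaced by the unit of $\modT$. The triangulation adds a feature which most rings lack: every finitely generated ideal is the annihilator of its annihilator. This forces the unit to become uniform after localising at a prime, which is the source of the indecomposability.

We turn to the topology. If $O$ is a set of closed points of $\KZg(\T)$, let $\widetilde{O}$ be the set of points $x$ such that every closed point in the closure of $x$ lies in $O$.

\begin{thm*}[\ref{topology} and \ref{sharp}]
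A set $O$ of closed points of $\KZg(\T)$ corresponds under $\Phi$ to the complement of the homological support of a compact object if and only if
\begin{enumerate}
\item $O$ is open in the subspace of closed points;
\item $\widetilde{O}$ is closed in $\KZg(\T)$;
\item $O$ is a union of fibres of $\phi$.
\end{enumerate}
There is a category $\T$ for which $(3)$ does not follow from $(1)$ and $(2)$.
\end{thm*}

These sets form a basis. So whenever $\phi$ is injective, the spaces $\hspec$ and $\Spc$ can be reconstructed from the topological space $\Zg(\T)$ alone. The last assertion shows that this reconstruction fails for general $\T$; we do not know whether a different one exists.

Section~\ref{background} collects the background. In Section~\ref{ideals} we classify Serre $\otimes$-ideals, and in Section~\ref{points} we prove the main theorem. Section~\ref{sec:topology} treats the topology. We finish in Section~\ref{examples} with two examples: the derived category of $\Z$, and the category promised in the last theorem.

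\section{Purity and tensor products}\label{background}
Throughout, $\T$ is a nonzero rigidly-compactly generated tensor-triangulated category, and $D=\iHom(-,\1)$. In this section we state the known results on which we rely.

\subsection{Modules}
The category $\ModT$ of additive functors $(\Tc)^{\mathrm{op}}\to\msf{Ab}$ is a locally coherent Grothendieck category. We write $\y\colon\T\to\ModT$ for the restricted Yoneda functor, which is homological and is fully faithful on $\Tc$. Every object of $\modT$ has the form $\im(\y f)$ for a morphism $f$ of $\Tc$, as one sees by completing a presentation to a triangle. Day convolution is a colimit-preserving tensor product on $\ModT$ which preserves $\modT$. The functor $\y$ is symmetric monoidal, and $\y X\otimes-$ is exact for every $X\in\T$; see~\cite[\S2]{BalSupp}.

An object $E\in\T$ is \emph{pure injective} if $\y E$ is injective. In that case $\Hom(X,E)\cong\Hom(\y X,\y E)$ for all $X\in\T$~\cite[Theorem 1.8]{KrSmash}. Hence an indecomposable pure injective object has a local endomorphism ring. If $E$ is pure injective and $C$ is compact, then $C\otimes E$ is pure injective, because $\Hom(-,\y(C\otimes E))\cong\Hom(\y DC\otimes-,\y E)$ is exact.

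\subsection{The Ziegler spectrum}
For a Serre subcategory $\mc{S}\subseteq\modT$, put
\[
\mathscr{D}(\mc{S})=\{X\in\T:\Hom(M,\y X)=0\text{ for all }M\in\mc{S}\}.
\]
This is an order-reversing bijection onto the definable subcategories of $\T$, each of which is determined by its indecomposable pure injective objects~\cite{KrCoh}. Moreover, $\mc{S}$ is a $\otimes$-ideal if and only if $\mathscr{D}(\mc{S})$ is \emph{$\otimes$-closed}, that is, stable under tensoring with objects of $\T$~\cite[\S4]{PW}. The points of $\Zg(\T)$ are the isomorphism classes of indecomposable pure injective objects. Its closed sets are their intersections with the categories $\mathscr{D}(\mc{S})$, for $\mc{S}$ a Serre $\otimes$-ideal.

\subsection{Localisations and weak rings}
A \emph{weak ring} is an object $E$ with a map $\eta\colon\1\to E$ such that $E\otimes\eta$ is a split monomorphism. Given a Serre $\otimes$-ideal $\mc{S}$, we write $\mc{A}_{\mc{S}}=\ModT/\varinjlim\mc{S}$, and denote the composite functor $\T\to\mc{A}_{\mc{S}}$ by $X\mapsto\overline{X}$.

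\begin{prop}[{\cite[2.9, 2.11 and 2.14]{BalSupp}, \cite[Theorem 3.7]{BW}}]\label{recall}
Let $\mc{S}$ be a Serre $\otimes$-ideal of $\modT$.
\begin{enumerate}
\item The category $\mc{A}_{\mc{S}}$ is Grothendieck with a colimit-preserving tensor product. The quotient functor is exact, colimit-preserving and symmetric monoidal, and its kernel meets $\modT$ in $\mc{S}$.
\item The functor $E\mapsto\overline{E}$ is an equivalence from the pure injective objects of $\mathscr{D}(\mc{S})$ to the injective objects of $\mc{A}_{\mc{S}}$.
\item Let $E_{\mc{S}}$ correspond under $(2)$ to the injective hull of $\overline{\1}$. Then $E_{\mc{S}}$ is a weak ring, and
\[
\mc{S}=\{M\in\modT:M\otimes\y E_{\mc{S}}=0\}.
\]
\end{enumerate}
\end{prop}

A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal $\mc{B}$. The space $\hspec$ has a basis of open sets $\{\mc{B}:\iHom(A,E_{\mc{B}})=0\}$, indexed by $A\in\Tc$. The map $\phi(\mc{B})=\{A\in\Tc:\y A\in\mc{B}\}$ is a surjection onto $\Spc$ by~\cite[Corollary 3.9]{BalNil}.

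\section{Ideals of morphisms}\label{ideals}
In this section we show that the Serre $\otimes$-ideals of $\modT$ are governed by the prime ideals of morphisms of $\Tc$.

\subsection{Prime ideals}
By an \emph{ideal} we mean a family of subgroups $\mathfrak{a}(A,B)\subseteq\Hom(A,B)$, for $A,B\in\Tc$, which is stable under composing and tensoring with arbitrary morphisms of $\Tc$. We write $(f)$ for the ideal generated by $f$.

A morphism $f\colon A\to B$ of $\Tc$ has a mate $f^{\flat}\colon A\otimes DB\to\1$. Each of $f$, $f^{\flat}$ and $Df$ is obtained from the others by tensoring with objects and composing with evaluations and coevaluations, so
\[
(f)=(f^{\flat})=(Df).
\]
Up to isomorphisms of the sources, $(f\otimes f')^{\flat}=f^{\flat}\otimes f'^{\flat}$ and $(ufv)^{\flat}=f^{\flat}\circ(v\otimes Du)$. It follows that every subfunctor $I\subseteq\y\1$ defines an ideal $\{f:f^{\flat}\in I\}$, and that each ideal arises from a unique subfunctor; see also~\cite{Cou18}.

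\begin{defn}
An ideal $\p$ is \emph{prime} if $\id_{\1}\notin\p$, and $f\otimes f'\in\p$ implies $f\in\p$ or $f'\in\p$. We write $\Spec$ for the set of prime ideals, and put
\[
U(f)=\{\p:f\notin\p\},\qquad V(f)=\{\p:f\in\p\}.
\]
The \emph{Zariski topology} has the $U(f)$ as a basis of open sets. The space
\[
\X=\Spec^{*}
\]
is the same set with the $V(f)$ as a basis of open sets. We write $\X_{0}\subseteq\X$ for the subspace of minimal primes.
\end{defn}

We have $U(f\otimes f')=U(f)\cap U(f')$ and $U(f\oplus f')=U(f)\cup U(f')$. Each condition defining a prime involves only finitely many morphisms. So the primes form a closed subset of the profinite space of all sets of morphisms in a skeleton of $\Tc$, and the $U(f)$ are clopen subsets which separate points. By~\cite[Propositions 7 and 8]{Hochster}, the Zariski topology is spectral with the $U(f)$ as its quasi-compact opens, and $\X$ is its Hochster dual, which is again spectral. The closure of $\p$ in $\X$ is $\{\q:\q\subseteq\p\}$. Thus $\X_{0}$ is the set of closed points of $\X$.

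A set $\M$ of morphisms is \emph{multiplicative} if it contains $\id_{\1}$ and is closed under tensor products up to isomorphism. Krull's lemma holds with its usual proof.

\begin{lem}\label{krull}
If an ideal $\mathfrak{a}$ is disjoint from a multiplicative set $\M$, then some prime contains $\mathfrak{a}$ and is disjoint from $\M$. Every prime contains a minimal prime.
\end{lem}
\begin{proof}
By Zorn's lemma there is an ideal $\p\supseteq\mathfrak{a}$ which is maximal among those disjoint from $\M$. If $f,f'\notin\p$, then $\M$ meets both $\p+(f)$ and $\p+(f')$, and hence meets $\p+(f\otimes f')$. So $f\otimes f'\notin\p$. For the second claim, the intersection of a chain of primes is prime.
\end{proof}

\subsection{Annihilators}
We now use the triangulation. For a morphism $f\colon A\to B$ of $\Tc$, define $f^{\perp}$ by a triangle
\[
A\otimes DB\xrightarrow{\ f^{\flat}\ }\1\xrightarrow{\ f^{\perp}\ }Z\longrightarrow\Sigma(A\otimes DB).
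\]
For $A\in\Tc$ we abbreviate $j_{A}=(\id_{A})^{\perp}$. This map has fibre $A\otimes DA$.

\begin{lem}\label{ann}
For morphisms $f$ and $s$ of $\Tc$ we have
\[
s\otimes f=0\iff s\in(f^{\perp}),\qquad\text{and}\qquad s\otimes f^{\perp}=0\iff s\in(f).
\]
In particular, $(f^{\perp\perp})=(f)$.
\end{lem}
\begin{proof}
Whether a tensor product of two morphisms vanishes depends only on the ideals they generate. For maps $g\colon C\to\1$ and $h\colon\1\to Z$, the unit isomorphisms identify $g\otimes h$ with $h\circ g$. Hence $f\otimes f^{\perp}=0$, which gives both reverse implications. If $s\otimes f=0$, then $D(s^{\flat})\circ f^{\flat}=0$, so $D(s^{\flat})$ factors through $f^{\perp}$. If $s\otimes f^{\perp}=0$, then $f^{\perp}\circ s^{\flat}=0$, so $s^{\flat}$ factors through $f^{\flat}$. This gives both forward implications. For the last claim, apply the first equivalence to $f^{\perp}$ and compare it with the second.
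\end{proof}

\begin{lem}\label{nil}
Let $\p$ be a prime. A morphism $f$ lies in every minimal prime contained in $\p$ if and only if $(f^{\otimes n})^{\perp}\notin\p$ for some $n\geq1$. For $f=\id_{A}$, this holds if and only if $j_{A}\notin\p$.
\end{lem}
\begin{proof}
By Lemma~\ref{ann}, the second condition says that $s\otimes f^{\otimes n}=0$ for some $s\notin\p$ and $n\geq1$. If so, every prime contained in $\p$ contains $f$. If not, the multiplicative set $\{s\otimes f^{\otimes n}:s\notin\p,\ n\geq0\}$ misses the zero ideal. By Lemma~\ref{krull} it misses some minimal prime, which is then contained in $\p$ and does not contain $f$. Finally, $A$ is a retract of $A\otimes DA\otimes A$, so $(\id_{A}^{\otimes n})=(\id_{A})$ for all $n\geq1$.
\end{proof}

\subsection{Classifying Serre $\otimes$-ideals}
We say that a morphism $s\colon C\to C'$ of $\Tc$ \emph{kills} $M\in\modT$ if the morphism $\y s\otimes M$ is zero. Suppose that $M=\im(\y f)$ with $f\colon A\to B$. Then $\y(s\otimes f)$ factors as
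\[
\y C\otimes\y A\twoheadrightarrow\y C\otimes M\xrightarrow{\ \y s\otimes M\ }\y C'\otimes M\rightarrowtail\y C'\otimes\y B,
\]
and therefore
\begin{equation}\label{kills}
s\text{ kills }\im(\y f)\iff s\otimes f=0\iff s\in(f^{\perp}).
\end{equation}
For a multiplicative set $\M$ and a Serre $\otimes$-ideal $\mc{S}$, put
\[
\mc{S}_{\M}=\{M\in\modT:\text{some }s\in\M\text{ kills }M\},\qquad\M(\mc{S})=\{s:\im(\y s^{\perp})\in\mc{S}\}.
\]

\begin{lem}\label{torsion}
The class $\mc{S}_{\M}$ is a Serre $\otimes$-ideal, the set $\M(\mc{S})$ is multiplicative, and $\mc{S}=\mc{S}_{\M(\mc{S})}$.
\end{lem}
\begin{proof}
A morphism which kills $M$ also kills its subobjects, its quotients, and each $M\otimes N$. Let $0\to M'\to M\to M''\to0$ be exact, and suppose that $s'$ kills $M'$ and $s''$ kills $M''$. By~\eqref{kills} we may replace these morphisms by their mates, say $s'\colon C'\to\1$ and $s''\colon C''\to\1$. The map $\y s''\otimes M\colon\y C''\otimes M\to M$ has image in $M'$. Hence $\y(s'\otimes s'')\otimes M$ factors through $\y s'\otimes M'=0$. This proves the first claim.

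In $\mc{A}_{\mc{S}}$ we have $\overline{f}=0$ if and only if $\im(\y f)\in\mc{S}$, and such $f$ form an ideal. So $s\in\M(\mc{S})$ if and only if $\overline{s^{\perp}}=0$, that is, if and only if $\overline{s^{\flat}}$ is an epimorphism. A tensor product of epimorphisms is an epimorphism, so $\M(\mc{S})$ is multiplicative.

Let $M=\im(\y f)$ with $f\colon A\to B$. If $M\in\mc{S}$, then $\overline{f^{\perp\perp}}=0$ by Lemma~\ref{ann}. Thus $f^{\perp}$ lies in $\M(\mc{S})$, and it kills $M$. Conversely, if $s\in\M(\mc{S})$ kills $M$, then $f\circ(s^{\flat}\otimes A)=s^{\flat}\otimes f=0$. As $\overline{s^{\flat}\otimes A}$ is an epimorphism, $\overline{f}=0$ and $M\in\mc{S}$.
\end{proof}

For a prime $\p$, we write $\mc{S}_{\p}$ for the Serre $\otimes$-ideal associated to the complement of $\p$. By~\eqref{kills},
\begin{equation}\label{Sp}
\im(\y f)\in\mc{S}_{\p}\iff f^{\perp}\notin\p.
\end{equation}
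Since $(s^{\perp\perp})=(s)$, it follows that $\M(\mc{S}_{\p})$ is the complement of $\p$. In particular, $\mc{S}_{\p}$ determines $\p$.

\begin{thm}\label{classification}
The assignments
\[
\mc{S}\longmapsto Z(\mc{S})=\{\p:\mc{S}\subseteq\mc{S}_{\p}\}\qquad\text{and}\qquad Z\longmapsto\bigcap_{\p\in Z}\mc{S}_{\p}
\]
are mutually inverse order-reversing bijections between the Serre $\otimes$-ideals of $\modT$ and the closed subsets of $\X$.
\end{thm}
\begin{proof}
By Lemma~\ref{torsion}, $\mc{S}\subseteq\mc{S}_{\p}$ if and only if $\M(\mc{S})\cap\p=\varnothing$. Hence $Z(\mc{S})=\bigcap_{s\in\M(\mc{S})}U(s)$, which is closed.

Suppose that $\im(\y f)\notin\mc{S}$. Then $(f^{\perp})$ is disjoint from $\M(\mc{S})$, by~\eqref{kills} and Lemma~\ref{torsion}. Lemma~\ref{krull} gives $\p\in Z(\mc{S})$ with $f^{\perp}\in\p$, so that $\im(\y f)\notin\mc{S}_{\p}$. Thus $\mc{S}=\bigcap_{\p\in Z(\mc{S})}\mc{S}_{\p}$.

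Conversely, let $Z$ be closed and put $\mc{S}=\bigcap_{\p\in Z}\mc{S}_{\p}$. Then $\M(\mc{S})=\{s:Z\subseteq U(s)\}$. So $Z(\mc{S})$ is the intersection of the basic closed sets containing $Z$, which is $Z$.
\end{proof}

\section{Weak rings as points}\label{points}
In this section we prove the main theorem. We first attach a prime to each point of the Ziegler spectrum, and then attach a point to each prime.

\subsection{The prime of a point}
For a pure injective object $E$, put
\[
\mc{S}(E)=\{M\in\modT:M\otimes\y E=0\}.
\]
This is a Serre $\otimes$-ideal, because $\y E\otimes-$ is exact.

\begin{lem}\label{SE}
Let $E$ be pure injective and let $M=\im(\y f)$. The following are equivalent:
\begin{enumerate}
\item $M\in\mc{S}(E)$;
\item $f\otimes E=0$;
\item $\Hom(M,\y(C\otimes E))=0$ for all $C\in\Tc$.
\end{enumerate}
Hence, for a Serre $\otimes$-ideal $\mc{S}$, we have $E\in\mathscr{D}(\mc{S})$ if and only if $\mc{S}\subseteq\mc{S}(E)$.
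\end{lem}
\begin{proof}
The object $M\otimes\y E$ is the image of $\y(f\otimes E)$, and the target of $f\otimes E$ is pure injective. So (1) and (2) are equivalent. As $\y(C\otimes E)$ is injective, the group in (3) is the image of $\Hom(f,C\otimes E)$, and this map is $\y(Df\otimes E)$ evaluated at $DC$. So (3) says that $Df\otimes E=0$. This is equivalent to (2), since $(Df)=(f)$. The last claim follows because $\mathscr{D}(\mc{S})$ is $\otimes$-closed.
\end{proof}

\begin{prop}\label{primeofpoint}
Let $E$ be an indecomposable pure injective object. Then
\[
\p(E)=\{f:f^{\flat}\otimes E\text{ is not a split epimorphism}\}
\]
is a prime ideal, and $\mc{S}(E)=\mc{S}_{\p(E)}$.
\end{prop}
\begin{proof}
Let $I(C)$ be the set of $g\colon C\to\1$ such that $g\otimes E$ is not a split epimorphism. These sets contain zero and are stable under precomposition. Suppose that $(g-g')\otimes E$ has a section $\sigma$. Then $\id_{E}=(g\otimes E)\sigma-(g'\otimes E)\sigma$. Since $\End(E)$ is local, one of the two terms is invertible, so $g\notin I(C)$ or $g'\notin I(C)$. Hence $I$ is a subfunctor of $\y\1$, and $\p(E)$ is an ideal. It does not contain $\id_{\1}$. If $g\colon C\to\1$ and $g'\colon C'\to\1$ lie outside $I$, then
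\[
g\otimes g'\otimes E=(g\otimes E)\circ(C\otimes g'\otimes E)
\]
is a split epimorphism. So $\p(E)$ is prime.

By Lemma~\ref{SE}, a morphism $s$ lies in $\M(\mc{S}(E))$ if and only if $s^{\perp}\otimes E=0$, that is, if and only if $s\notin\p(E)$. Now apply Lemma~\ref{torsion}.
\end{proof}

\subsection{The point of a prime}
We write $E_{\p}=E_{\mc{S}_{\p}}$. By Proposition~\ref{recall}(3) we have $\mc{S}(E_{\p})=\mc{S}_{\p}$. So Lemma~\ref{SE} and~\eqref{Sp} give
\begin{equation}\label{vanishing}
f\otimes E_{\p}=0\iff f^{\perp}\notin\p.
\end{equation}

\begin{prop}\label{indecomposable}
For every prime $\p$ the object $E_{\p}$ is indecomposable, and $\p(E_{\p})=\p$.
\end{prop}
\begin{proof}
We work in $\mc{A}_{\mc{S}_{\p}}$, where $\overline{\1}\neq0$ because only zero morphisms kill $\y\1$. The injective hull of a nonzero object is indecomposable as soon as any two nonzero subobjects intersect nontrivially. We verify this for $\overline{\1}$.

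Every subobject of $\overline{\1}$ comes from a subfunctor of $\y\1$, and so is a sum of images $\im(\overline{g})$ of maps $g\colon C\to\1$ in $\Tc$. It therefore suffices to consider two such maps $g,g'$ with $\overline{g}\neq0$ and $\overline{g'}\neq0$. By~\eqref{Sp}, both $g^{\perp}\colon\1\to Z$ and $g'^{\perp}\colon\1\to Z'$ lie in $\p$. Hence so does the map $h\colon\1\to Z\oplus Z'$ with these components. Form a triangle
\[
C''\xrightarrow{\ g''\ }\1\xrightarrow{\ h\ }Z\oplus Z'\longrightarrow\Sigma C''.
\]
Since $g''^{\perp}=h$ lies in $\p$, we have $\overline{g''}\neq0$. Since $g^{\perp}g''=0$ and $g'^{\perp}g''=0$, the map $g''$ factors through both $g$ and $g'$. Thus $0\neq\im(\overline{g''})\subseteq\im(\overline{g})\cap\im(\overline{g'})$, as required.

By Proposition~\ref{recall}(2), $E_{\p}$ is indecomposable. Proposition~\ref{primeofpoint} then gives $\mc{S}_{\p(E_{\p})}=\mc{S}(E_{\p})=\mc{S}_{\p}$, so $\p(E_{\p})=\p$.
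\end{proof}

The next result shows that there are no other weak rings in the Ziegler spectrum.

\begin{prop}\label{unique}
If $E$ is an indecomposable pure injective weak ring, then $E\cong E_{\p(E)}$.
\end{prop}
\begin{proof}
Put $\mc{S}=\mc{S}(E)=\mc{S}_{\p(E)}$. By Lemma~\ref{SE} we have $E\in\mathscr{D}(\mc{S})$, so $\overline{E}$ is an indecomposable injective object of $\mc{A}_{\mc{S}}$. Let $\eta\colon\1\to E$ be the unit and let $K=\ker(\y\eta)$. As $\y E\otimes-$ is exact and $E\otimes\eta$ is a split monomorphism, $K\otimes\y E=0$. The finitely generated subobjects of $K\subseteq\y\1$ are finitely presented, so they all lie in $\mc{S}$. Hence $K\in\varinjlim\mc{S}$, and $\overline{\eta}\colon\overline{\1}\to\overline{E}$ is a monomorphism. The injective hull of $\overline{\1}$ is then a nonzero summand of $\overline{E}$, and so equals $\overline{E}$.
\end{proof}

Combining the three propositions gives the main result.

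\begin{thm}\label{main}
The map $E\mapsto\p(E)$ induces a homeomorphism $\KZg(\T)\to\Spec^{*}$. Its inverse is the composite of two homeomorphisms
\[
\Spec^{*}\xrightarrow{\ \p\mapsto E_{\p}\ }\WR(\T)\longrightarrow\KZg(\T),
\]
the second of which is the restriction of the quotient map.
\end{thm}
\begin{proof}
The map $\p(-)\colon\Zg(\T)\to\X$ is surjective by Proposition~\ref{indecomposable}. For a Serre $\otimes$-ideal $\mc{S}$ and a point $E$, Lemma~\ref{SE} and Proposition~\ref{primeofpoint} give
\[
E\in\mathscr{D}(\mc{S})\iff\mc{S}\subseteq\mc{S}_{\p(E)}\iff\p(E)\in Z(\mc{S}).
\]
By Theorem~\ref{classification}, the closed subsets of $\Zg(\T)$ are therefore exactly the preimages of the closed subsets of $\X$. As $\X$ is $T_{0}$, this identifies $\X$ with the Kolmogorov quotient. By Propositions~\ref{indecomposable} and~\ref{unique}, the restriction of $\p(-)$ to $\WR(\T)$ is a bijection with inverse $\p\mapsto E_{\p}$. The same description of the closed sets shows that it is a homeomorphism.
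\end{proof}

\begin{cor}\label{consequences}
\leavevmode
\begin{enumerate}
\item Every $\otimes$-closed definable subcategory is generated, as such, by the indecomposable pure injective weak rings it contains.
\item For a Serre $\otimes$-ideal $\mc{S}$, the object $E_{\mc{S}}$ is indecomposable if and only if the closed subset of $\Zg(\T)$ defined by $\mc{S}$ is irreducible. In that case $E_{\mc{S}}$ is a generic point of it.
\item The irreducible components of $\Zg(\T)$ are in bijection with the maximal ideals of the ring $\End(\1)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) holds because a closed set is determined by its intersection with $\WR(\T)$. For (2), as $\X$ is spectral, $Z(\mc{S})$ is irreducible if and only if it is the closure $Z(\mc{S}_{\p})$ of a point $\p$, that is, if and only if $\mc{S}=\mc{S}_{\p}$. In that case $E_{\mc{S}}=E_{\p}$. Conversely, if $E_{\mc{S}}$ is indecomposable, then $\mc{S}=\mc{S}(E_{\mc{S}})$ has this form by Proposition~\ref{primeofpoint}.

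For (3), the components correspond to the maximal primes, which by Lemma~\ref{krull} correspond to the maximal proper subfunctors of $\y\1$. A subfunctor $I$ is proper if and only if $I(\1)$ is a proper ideal of $\End(\1)$. For each ideal $\mathfrak{n}$ of this ring there is a largest subfunctor with $I(\1)\subseteq\mathfrak{n}$, namely $C\mapsto\{g:gu\in\mathfrak{n}\text{ for all }u\colon\1\to C\}$, and its value at $\1$ is $\mathfrak{n}$. The claim follows.
\end{proof}

\subsection{The homological spectrum}
We now restrict to the closed points.

\begin{defn}
A \emph{weak field} is an indecomposable pure injective weak ring $E$ such that, for every $g\colon C\to\1$ in $\Tc$, either $g\otimes E$ is a split epimorphism or $g^{\otimes n}\otimes E=0$ for some $n\geq1$.
\end{defn}

\begin{thm}\label{homological}
\leavevmode
\begin{enumerate}
\item The map $\p\mapsto\mc{S}_{\p}$ is a bijection from $\X_{0}$ to $\hspec$. Its inverse sends $\mc{B}$ to the ideal of morphisms which become $\otimes$-nilpotent in $\mc{A}_{\mc{B}}$.
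\item The object $E_{\mc{B}}$ is indecomposable for every homological prime $\mc{B}$.
\item The map $\mc{B}\mapsto E_{\mc{B}}$ is a homeomorphism from $\hspec$ onto the set of weak fields, with basic open sets $\{E:\iHom(A,E)=0\}$ for $A\in\Tc$. Its composite with the quotient map to $\KZg(\T)$ is $\Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
Under Theorem~\ref{classification}, the maximal proper Serre $\otimes$-ideals correspond to the minimal nonempty closed subsets of $\X$, which are the closed points. This gives the bijection in (1), and (2) follows from Proposition~\ref{indecomposable}.

Let $\p$ be any prime. By Lemma~\ref{nil}, \eqref{Sp} and~\eqref{vanishing}, the following are equivalent: $f$ lies in every minimal prime contained in $\p$; some $f^{\otimes n}$ vanishes in $\mc{A}_{\mc{S}_{\p}}$; some $f^{\otimes n}\otimes E_{\p}$ vanishes. For $\p$ minimal, this describes the inverse in (1). It also shows that $\p$ is minimal if and only if each $f\in\p$ satisfies $f^{\otimes n}\otimes E_{\p}=0$ for some $n$. As $\p=\p(E_{\p})$, this says that $E_{\p}$ is a weak field. By Theorem~\ref{main}, the map in (3) is thus a bijection onto the weak fields, and it matches the basic open sets by definition. Finally, $\Phi(\mc{B})$ is defined in~\cite{BW} as the class of any point in the $\otimes$-closed definable subcategory generated by $E_{\mc{B}}$. By (2) we may take $E_{\mc{B}}$ itself.
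\end{proof}

From now on we identify $\KZg(\T)$ with $\X$, and the set $\hspec$ with $\X_{0}$. The topology on $\X_{0}$ will be the subspace topology unless we say otherwise. For $A\in\Tc$, let $[A]\subseteq\X_{0}$ be the corresponding basic open set of $\hspec$. By~\eqref{Sp}, \eqref{vanishing} and Lemma~\ref{nil},
\begin{equation}\label{basic}
[A]=\{\p\in\X_{0}:A\in\phi(\p)\}=U(j_{A})\cap\X_{0}=V(\id_{A})\cap\X_{0}.
\end{equation}

\subsection{The dual topology}
Bird and Williamson also consider the \emph{dual topology}. Its basic open sets are indexed by $M\in\modT$, and consist of the points $E$ satisfying condition (3) of Lemma~\ref{SE}. They write $\closed(\T)^{\vee}$ for the closed points with this topology, and prove that it is $T_{0}$.

\begin{cor}\label{dual}
The dual topology on $\KZg(\T)$ is the Zariski topology on $\Spec$. The space $\closed(\T)^{\vee}$ is Hausdorff and has a basis of clopen sets. If $\Spc$ has a non-closed point, then $\Phi\colon\hspec\to\closed(\T)^{\vee}$ is not continuous.
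\end{cor}
\begin{proof}
By~\eqref{vanishing}, the basic open sets are the $U(f^{\perp})$, and every $U(s)$ has this form by Lemma~\ref{ann}. Lemma~\ref{nil} gives
\begin{equation}\label{union}
V(f)\cap\X_{0}=\bigcup_{n\geq1}U\bigl((f^{\otimes n})^{\perp}\bigr)\cap\X_{0}.
\end{equation}
So the sets $U(f)\cap\X_{0}$ are clopen for the dual topology, and they separate points. If the bijection $\Phi$ is continuous, then $\hspec$ is Hausdorff. Its topology is pulled back along the surjection $\phi$, so $\phi$ is then a homeomorphism and all points of $\Spc$ are closed.
\end{proof}

\begin{rem}
Not every spectral space has the form $\KZg(\T)$. By~\eqref{union}, each quasi-compact open subset of $\X$ meets $\X_{0}$ in a countable union of closed subsets of $\X_{0}$. This fails for the complement of a closed point in $\msf{Spec}(\CC[x])$.
\end{rem}

\section{Recovering the topology}\label{sec:topology}
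The subspace $\X_{0}$ is $T_{1}$, so it does not record the specialisations of $\hspec$. In this section we show that they are recorded by the non-closed points of $\X$. For $O\subseteq\X_{0}$, put
\[
\widetilde{O}=\{\p\in\X:\text{every minimal prime contained in }\p\text{ lies in }O\}.
\]
This depends only on $O$ and the topology of $\X$, and $\widetilde{O}\cap\X_{0}=O$.

We use the following facts about $\Spc$ from~\cite{BalSpec}. Its quasi-compact open sets are the complements of the sets $\supp(A)=\{\mc{P}:A\notin\mc{P}\}$. The closure of $\mc{P}$ consists of the primes contained in $\mc{P}$. A thick $\otimes$-ideal which is disjoint from a $\otimes$-multiplicative set of objects lies in a prime with the same property. We also recall that $\Spc$ is spectral, and that by rigidity all thick $\otimes$-ideals are radical and closed under $D$. The proof below is related in spirit to the intermediate value theorem of Balmer--Sanders~\cite{BS}, but does not use it.

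\begin{thm}\label{topology}
A subset $O\subseteq\X_{0}$ is of the form $[A]$ for some $A\in\Tc$ if and only if
\begin{enumerate}
\item $O$ is open in $\X_{0}$;
\item $\widetilde{O}$ is closed in $\X$;
\item $O$ is a union of fibres of $\phi$.
\end{enumerate}
\end{thm}
\begin{proof}
If $O=[A]$, then (1) and (3) hold by~\eqref{basic}, and $\widetilde{O}=U(j_{A})$ by Lemma~\ref{nil}.

Conversely, assume (1)--(3) and write $O=\phi^{-1}(W)$. The space $\X_{0}$ is quasi-compact, since open sets of $\X$ which cover $\X_{0}$ cover $\X$. By (1) and (2), $O$ is clopen in $\X_{0}$. By~\eqref{basic}, the surjection $\phi$ is continuous from $\X_{0}$ to $\Spc$ with its constructible topology, which is Hausdorff. Thus $W$ and its complement are closed in that topology, so $W$ is constructible. A constructible set which is stable under generalisation is a quasi-compact open set~\cite[\S2]{Hochster}. So it suffices to derive a contradiction from primes $\mc{Q}\subseteq\mc{P}$ with $\mc{Q}\in W$ and $\mc{P}\notin W$.

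Membership of $W$ depends on finitely many objects, so $W$ and its complement are closed under unions and intersections of chains. By Zorn's lemma we may enlarge $\mc{Q}$ inside $\mc{P}$, and then shrink $\mc{P}$, so that no prime lies strictly between them. Choose $A,A'\in\Tc$ with
\[
\mc{Q}\in\supp(A)\setminus\supp(A')\subseteq W.
\]
Then $A\notin\mc{Q}$, and $A\in\mc{P}$ because $A'\in\mc{P}$ and $\mc{P}\notin W$. Let $\mc{J}\subseteq\mc{P}$ be the thick $\otimes$-ideal generated by $A$ and $\mc{Q}$. The quasi-compact set $\X_{0}\setminus O$ lies in the open set $\X\setminus\widetilde{O}$, so there is a map $g\colon C\to\1$ with
\begin{equation}\label{separate}
\X_{0}\setminus O\subseteq V(g)\subseteq\X\setminus\widetilde{O}.
\end{equation}

\emph{Step 1: for every $N\in\mc{J}$, the map $g\otimes N$ is a split epimorphism in $\Tc/\mc{Q}$.}
There is $A''\in\mc{Q}$, having $A'$ as a summand, such that $N$ lies in the thick $\otimes$-ideal generated by $A$ and $A''$. Then $\supp(N)\setminus\supp(A'')\subseteq W$. Suppose that a prime $\p$ contains neither $\id_{N}$ nor $j_{A''}$. The same is true of every minimal prime inside $\p$, so these lie over $W$ by~\eqref{basic}. Hence $\p\in\widetilde{O}$, and $g\notin\p$ by~\eqref{separate}. By Lemma~\ref{krull}, the ideal $(g)$ therefore contains $(\id_{N}\otimes j_{A''})^{\otimes m}$ for some $m\geq1$. By Lemma~\ref{ann}, and since $(\id_{N}^{\otimes m})=(\id_{N})$, we get $g^{\perp}\otimes N\otimes j_{A''}^{\otimes m}=0$. In $\Tc/\mc{Q}$ the map $j_{A''}$ is invertible. So $g^{\perp}\otimes N=0$ there, which proves the claim.

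\emph{Step 2: there are $n\geq1$ and $B\notin\mc{P}$ such that $g^{\otimes n}\otimes B$ factors through an object of $\mc{J}$.}
Consider the multiplicative set generated by $g$, the maps $\id_{B}$ with $B\notin\mc{P}$, and the maps $j_{L}$ with $L\in\mc{P}$. A minimal prime disjoint from it would lie over $\mc{P}$ and omit $g$, contrary to~\eqref{separate}. By Lemma~\ref{krull} the set contains a zero morphism. Thus $g^{\otimes n}\otimes B\otimes k=0$ for some $n\geq1$, some $B\notin\mc{P}$, and some map $k$ with source $\1$ whose fibre $B'$ lies in $\mc{P}$. Hence $g^{\otimes n}\otimes B$ factors through $B'\otimes B$.

If $\mc{J}$ were disjoint from the objects $B'^{\otimes m}\otimes B''$ with $m\geq0$ and $B''\notin\mc{P}$, then some prime between $\mc{J}$ and $\mc{P}$ would omit $B'$. It would lie strictly between $\mc{Q}$ and $\mc{P}$, which is impossible. As $\mc{J}$ is radical, $B'\otimes B''\in\mc{J}$ for some $B''\notin\mc{P}$. We replace $B$ by $B\otimes B''$.

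\emph{Step 3: the contradiction.}
We work in $\Tc/\mc{Q}$. Let $g^{\otimes n}\otimes B$ factor through $L\in\mc{J}$, and put $j=j_{L}\colon\1\to Y$. Since $j\otimes L=0$, we have $j\otimes g^{\otimes n}\otimes B=0$. For $N\in\mc{J}$, the map $g^{\otimes n}\otimes N$ is a split epimorphism by Step 1, and so
\begin{equation}\label{jkills}
j\otimes B\otimes N=0\quad\text{for all }N\in\mc{J}.
\end{equation}
The cone $N$ of $j^{\otimes2}\otimes B\colon B\to Y^{\otimes2}\otimes B$ lies in $\mc{J}$. The composite
\[
Y\otimes B\xrightarrow{\ j\otimes Y\otimes B\ }Y^{\otimes2}\otimes B\longrightarrow N
\]
is zero, because its mate factors through $j\otimes Y\otimes B\otimes DN$, which vanishes by~\eqref{jkills}. So there is a map $\sigma\colon Y\otimes B\to B$ with $(j^{\otimes2}\otimes B)\sigma=j\otimes Y\otimes B$. The endomorphism $e=\sigma\circ(j\otimes B)$ of $B$ satisfies
\[
e\otimes A=0\qquad\text{and}\qquad(j^{\otimes2}\otimes B)\circ(1-e)=0,
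\]
the first by~\eqref{jkills}. The first equation shows that $\mathrm{cone}(1-e)\otimes A=0$. As $\mc{Q}$ is prime and $A\notin\mc{Q}$, the map $1-e$ is invertible. In the further quotient $\Tc/\mc{P}$ the map $j$ is invertible, so the second equation gives $1-e=0$ there. Hence $B\in\mc{P}$, a contradiction.
\end{proof}

\begin{cor}\label{reconstruction}
If $\phi$ is injective, then $\hspec\cong\Spc$ is the set of closed points of $\KZg(\T)$, with a basis of open sets given by the subsets satisfying $(1)$ and $(2)$. In particular, it is determined by the topological space $\Zg(\T)$. \qed
\end{cor}

\section{Two examples}\label{examples}

\subsection{The derived category of $\Z$}
The points of $\Zg(\msf{D}(\Z))$ are the shifts of the groups $\Z/p^{i}$, $\Z/p^{\infty}$, $\widehat{\Z}_{p}$ and $\Q$, by~\cite[Theorem 8.1]{GP05} and~\cite[\S5.2]{Prest}. A nonzero weak ring has nonzero homology in degree zero and is a retract of its tensor square. As $\Z/p^{\infty}\otimes^{\msf{L}}\Z/p^{\infty}\simeq\Sigma\Z/p^{\infty}$, Theorem~\ref{main} gives
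\[
\KZg(\msf{D}(\Z))\cong\{\Z/p^{i}:p\text{ prime},\ i\geq1\}\cup\{\widehat{\Z}_{p}:p\text{ prime}\}\cup\{\Q\}.
\]
The class of $\Z/p^{\infty}$ is that of $\widehat{\Z}_{p}$. Indeed, $\Z/p^{\infty}\simeq\widehat{\Z}_{p}\otimes^{\msf{L}}\Z/p^{\infty}$. In the other direction, $\Sigma\Z/p^{i}\simeq\Z/p^{i}\otimes^{\msf{L}}\Z/p^{\infty}$, and $\widehat{\Z}_{p}$ is a pure subgroup, hence a summand, of $\prod_{i}\Z/p^{i}$. These two points are drawn as distinct in~\cite[\S5]{BW} and should be identified; the closed points found there are unaffected.

The closure of $\Z/p^{i}$ is $\{\Z/p^{j}:j\leq i\}$, and the closure of $\widehat{\Z}_{p}$ consists of itself, all the $\Z/p^{i}$ and $\Q$. The weak fields are the $\Z/p$ and $\Q$. Both $O=\{\Z/p\}$ and its complement $O'$ are open in $\X_{0}$. However, $\widetilde{O}=\{\Z/p^{i}:i\geq1\}$ is not closed, whereas $\widetilde{O'}$ is the closed set of points on which $p$ acts invertibly. This is how Corollary~\ref{reconstruction} detects that $(p)$ is closed but not open in $\msf{Spec}(\Z)$.

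\subsection{The fibres cannot be omitted}
We now show that condition (3) of Theorem~\ref{topology} is needed. Any example must have $\phi$ non-injective. Following the idea of Barthel--Hyslop--Ramzi~\cite{BHR}, we use a pointed object over one of Deligne's categories.

Fix $t\in\CC\setminus\Z$. Let $\mc{R}_{0}=\mathrm{Rep}(GL_{t})$ and $\mc{R}_{1}=\mathrm{Rep}(GL_{t+1})$ be Deligne's categories, freely generated by rigid objects $v$ and $z$ of dimensions $t$ and $t+1$. They are semisimple, with morphisms given by walled Brauer diagrams~\cite[\S10]{Deligne}. By a \emph{word} we mean a tensor product of $a$ copies of the generator and $b$ copies of its dual; it has \emph{length} $a+b$ and \emph{weight} $a-b$. There are no nonzero maps between words of different weights, so both categories are graded by weight. The length of a simple object is the least length of a word containing it. Let $F\colon\mc{R}_{1}\to\mc{R}_{0}$ be the faithful symmetric monoidal functor with $Fz=\1\oplus v$.

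Define a category $\mc{C}$ with the same objects as $\mc{R}_{1}$ by setting, for $X$ of weight $m$ and $Y$ of weight $n$,
\[
\Hom_{\mc{C}}(X,Y)=
\begin{cases}
\Hom_{\mc{R}_{0}}(FX,FY)&\text{if }m<n,\\
F(\Hom_{\mc{R}_{1}}(X,Y))&\text{if }m=n,\\
0&\text{if }m>n.
\end{cases}
\]
These subspaces are closed under composition and tensor product. So $\mc{C}$ is a symmetric monoidal category, and it is rigid because it contains $\mc{R}_{1}$. It is Krull--Schmidt, with the simple objects of $\mc{R}_{1}$ as its indecomposables. The functor $F$ extends faithfully to $\mc{C}$. There is also a symmetric monoidal functor $G\colon\mc{C}\to\mc{R}_{1}$ which kills the maps that raise weight.

Let $\T=\msf{D}(\msf{Mod}(\mc{C}))$, with the derived Day convolution. It is rigidly-compactly generated with $\Tc=\msf{K}^{\mathrm{b}}(\mc{C})$, and we extend $F$ and $G$ to bounded complexes.

\begin{lem}\label{conservative}
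If $A\in\Tc$ is nonzero, then $FA$ is nonzero in $\msf{K}^{\mathrm{b}}(\mc{R}_{0})$.
\end{lem}
\begin{proof}
Let $X\in\mc{R}_{1}$ be simple of length $r$, a summand of $w=z^{\otimes a}\otimes Dz^{\otimes b}$ with $a+b=r$. Then $Fw$ is the sum of $v^{\otimes a}\otimes Dv^{\otimes b}$ and shorter words. So the simple summands of $FX$ have length at most $r$, and those of length $r$ have the same weight as $X$. At least one has length $r$. Indeed, modulo maps which factor through sums of shorter words, both $\End_{\mc{R}_{1}}(w)$ and $\End_{\mc{R}_{0}}(Fw)$ are the group algebra $\CC[S_{a}\times S_{b}]$, and $F$ induces the identity between them.

Since $\mc{C}$ is Krull--Schmidt, we may represent $A$ by a minimal complex, whose differentials strictly raise weight. Let $r$ be the greatest length of a simple summand of its terms. The simple summands of length $r$ in $FA$ form a direct summand of that complex, and it has a nonzero term. By the first paragraph, its differentials are maps between objects of $\mc{R}_{0}$ of different weights, so they vanish. Hence $FA$ has nonzero cohomology.
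\end{proof}

\begin{thm}\label{sharp}
For this category $\T$, there is a subset $O\subseteq\X_{0}$ which satisfies conditions $(1)$ and $(2)$ of Theorem~\ref{topology} but is not open in $\hspec$.
\end{thm}
\begin{proof}
Let $h\colon\1\to z$ be the morphism of $\mc{C}$ given by the inclusion $\1\to\1\oplus v$. Let $\pi\colon\1\oplus v\to\1$ be the projection, which is not a morphism of $\mc{C}$. Let $C$ be the complex $\1\xrightarrow{h}z$ in cohomological degrees $0$ and $1$, and let $g\colon C\to\1$ be the projection, so that $g^{\perp}=h$. We put $O=V(g)\cap\X_{0}$, which is open in $\X_{0}$.

The map $g^{\otimes n}$ projects $C^{\otimes n}$ onto its term of degree $0$. So we may take $a_{n}=(g^{\otimes n})^{\perp}\colon\1\to Z_{n}$ to be given by the first differential $\1\to z^{\oplus n}$ of $C^{\otimes n}$, where $Z_{n}$ is the shift of the remaining terms. The chain map $a_{n}^{\otimes2}$ then has a single component, whose target has weight $2$. As $z$ has weight $1$, the chain map
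\[
F(a_{n}^{\otimes2})\circ\pi\colon Fz\longrightarrow F(Z_{n}^{\otimes2})
\]
is defined over $\mc{C}$. Its composite with $h$ is $a_{n}^{\otimes2}$. Thus $a_{n}^{\otimes2}\in(h)$, and so $U(a_{n})\subseteq U(h)=U(a_{1})$ for all $n$. By Lemma~\ref{nil},
\[
\widetilde{O}=\bigcup_{n\geq1}U(a_{n})=U(h),
\]
which is closed in $\X$.

Since $Gh=0$, the map $Gg$ is a split epimorphism. So $g$ is not $\otimes$-nilpotent, and $O\neq\X_{0}$ by Lemma~\ref{krull}. On the other hand, $\msf{K}^{\mathrm{b}}(\mc{R}_{0})$ is rigid and semisimple with simple unit, so tensor products of nonzero morphisms are nonzero there. Hence $\{f:Ff=0\}$ is a prime of $\Tc$. Let $\p$ be a minimal prime contained in it. Then $h\notin\p$ and $g\otimes h=0$, so $\p\in O$. By Lemma~\ref{conservative} and~\eqref{basic}, we have $\p\in[A]$ only for $A=0$. So the only open subset of $\hspec$ containing $\p$ is the whole space, and $O$ is not open.
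\end{proof}

\end{document}
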